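\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathbf{H}}

\title[Failure of congruence equidistribution]{Failure of congruence equidistribution in norm balls for thin subgroups of $\SL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

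\begin{abstract}
By a theorem of Magee, Oh and Winter, the elements of a Schottky group in
$\SL_2(\Z)$, ordered by norm, equidistribute in congruence classes. We show
that this does not extend to general thin groups, even for a fixed modulus and
without an error term. We construct a Zariski dense free Anosov subgroup
$\G<\SL_8(\Z)$ such that $99\%$ of the elements of $\G$ in every norm ball lie
in a six-dimensional algebraic subgroup. For $q$ free of small prime factors,
the congruence subgroup $\G(q)$ has index $\asymp q^{63}$, but it occupies a
proportion $\asymp q^{-3}$ of every large norm ball. Along a sequence of radii,
concentration on a proper algebraic subgroup occurs in $\SL_n(\Z)$ for every
$n\ge4$, for groups that are $P_k$-Anosov for all $2\le k\le n-2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finitely generated subgroup of $\SL_n(\Z)$ that is Zariski dense
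in $\SL_n$. It is called \emph{thin} if it has infinite index. For $q\in\N$,
write $\G(q)$ for the kernel of reduction modulo $q$ on $\G$. By strong
approximation \cite{MVW}, there is $Q_0\in\N$ such that $\G$ maps onto
$\SL_n(\Z/q\Z)$ whenever $(q,Q_0)=1$. By the theorem of Bourgain and Varj\'u
\cite{BV}, the resulting Cayley graphs are expanders. Long random words in the
generators therefore equidistribute modulo $q$, at a rate independent of $q$.

In Diophantine problems one wants to order the elements by size. Let $\|\cdot\|$
be the Frobenius norm and let $B_R=\{g:\|g\|<R\}$. We say that $\G$
\emph{equidistributes modulo $q$ in norm balls} if
\begin{equation}\label{eq:equi}
\lim_{R\to\infty}\frac{\#(\gamma\G(q)\cap B_R)}{\#(\G\cap B_R)}
=\frac1{[\G:\G(q)]}\qquad\text{for all }\gamma\in\G.
\end{equation}
For Schottky groups and semigroups in $\SL_2(\Z)$, Magee, Oh and Winter
\cite{MOW} proved this for all $q$ without small prime factors, with a power
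saving that is uniform in $q$.

The arithmetic input to their proof is expansion, which is available for every
thin group. It is therefore natural to ask whether \eqref{eq:equi} holds for
every thin group. The purpose of this paper is to show that it does not, and that
it fails within the class of Anosov groups, the usual higher rank analogues of
convex cocompact groups. Let $\sigma_1\ge\dots\ge\sigma_n$ denote singular
values and $|\gamma|$ word length. We call $\G$ \emph{$P_k$-Anosov} if
$\sigma_k(\gamma)/\sigma_{k+1}(\gamma)\gg e^{a|\gamma|}$ for some $a>0$; this
agrees with the original definition by \cite{KLP,BPS}.

\begin{thm}\label{thm:main}
For every $\e>0$ there is a Zariski dense, $P_4$-Anosov, free subgroup
$\G<\SL_8(\Z)$ of rank four with the following properties.
\begin{enumerate}
\item For some $\delta>0$ we have
$\#(\G\cap B_R)\asymp R^{2\delta}(\log R)^{-3/2}$ as $R\to\infty$.
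\item There is an algebraic subgroup $\HH<\SL_8$ of dimension six such that,
for every $R>0$,
\[
\#(\G\cap\HH\cap B_R)\ge(1-\e)\,\#(\G\cap B_R).
\]
\item There are $Q_0\in\N$ and $c,C>0$ such that, for every $q$ with
$(q,Q_0)=1$, we have $[\G:\G(q)]=\#\SL_8(\Z/q\Z)\asymp q^{63}$, whereas
\[
\frac{c}{q^3}\le\frac{\#(\G(q)\cap B_R)}{\#(\G\cap B_R)}\le\frac{C}{q^3}
\]
for all $R$ sufficiently large in terms of $q$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark}
\begin{enumerate}
\item Positive results on \eqref{eq:equi} in rank one include those of Bourgain,
Gamburd and Sarnak \cite{BGS2}, Oh and Winter \cite{OW} and Sarkar
\cite{Sarkar}, in addition to \cite{MOW}. For counting in norm balls in higher
rank, in the presence of a gap between $\sigma_1$ and $\sigma_2$, see Sambarino
\cite{Sam}.

\item The underlying idea, that a free product can inherit its growth from a
factor with convergent Poincar\'e series, is due to Dal'bo, Otal and Peign\'e
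\cite{DOP}; see \cite{PTV} for orbit counting in their setting. Their convergent
factor is a parabolic group, and it is made convergent by deforming the
Riemannian metric in a cusp. Here the norm is given. We make the factor
convergent by choosing a representation whose norm penalizes the homology class
of a word, and we use the transience of $\Z^3$-covers \cite{Rees}.

\item For our groups, $1-\e$ cannot be replaced by $1-o(1)$ in (2). Indeed, by
(1), each coset of $\G\cap\HH$ in $\G$ also occupies a positive proportion of
every large ball.
\end{enumerate}

With a free quotient in place of $\Z^3$, the construction works in every
dimension $n\ge4$. It gives up only the first and last singular value gaps, but
our conclusion is then restricted to a sequence of radii.

\begin{thm}\label{thm:alln}
Let $n\ge4$ and $0<\e<1$. There are a Zariski dense free subgroup
$\G<\SL_n(\Z)$ of rank five, which is $P_k$-Anosov for every $2\le k\le n-2$,
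and an algebraic subgroup $\HH<\SL_n$ of dimension at most nine, such that
\[
\limsup_{R\to\infty}\frac{\#(\G\cap\HH\cap B_R)}{\#(\G\cap B_R)}\ge1-\e .
\]
For every sufficiently large prime $p$, the group $\G$ fails to equidistribute
modulo $p$ in norm balls.
\end{thm}

These examples have a consequence for the affine sieve. In its general form
\cite{BGS1,SGS}, the sieve orders a thin group combinatorially; see
\cite{Sarnak} for a survey. To sieve the values of a polynomial $f$ in norm
balls, one needs the proportion of $\gamma\in\G\cap B_R$ with $p\mid f(\gamma)$
to be close to the corresponding proportion in $\SL_n(\Z/p\Z)$, which is
$O(1/p)$. This can be false.

\begin{coro}\label{cor:sieve}
Let $\G$ be the group constructed for Theorem \ref{thm:main}. There is a nonzero
integral linear form $f$ in the matrix entries such that, for every $R$, at least
$(1-\e)\#(\G\cap B_R)$ elements $\gamma\in\G\cap B_R$ have both of the following
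properties: $f(\gamma)=0$, and the Galois group of the characteristic polynomial
of $\gamma$ has order at most $48$.
\end{coro}

We should be clear about what is not proved here. The application that motivated
\cite{MOW} was Zaremba's conjecture, for which see the recent preprints
\cite{Shk,Zhang}. Our results determine a limit to the counting theorem behind
that application. They make no progress on the local--global problems in
$\SL_2(\Z)$ that remain open, and they leave the case $n=3$ of \eqref{eq:equi}
undecided.

\medskip
\noindent{\bf Overview of the proofs of Theorems \ref{thm:main} and
\ref{thm:alln}:}
Take a Schottky group $\Lambda<\SL_2(\Z)$ on three generators, with limit set
$K$ of Hausdorff dimension $\delta$, and let $\omega:\Lambda\to\Z^3$ be its
abelianization. Embed $\Z^3$ in $\SL_4(\Z)$ by $m\mapsto A^m$, using units of a
totally real quartic field, and put
\[
H=\{w\otimes A^{\omega(w)}:w\in\Lambda\}<\SL_8(\Z).
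\]
Since $\|A^m\|$ grows exponentially, a norm ball in $H$ consists mostly of words
with bounded homology class. There are about $R^{2\delta}(\log R)^{-3/2}$ of
these, so the Poincar\'e series of $H$ converges at its critical exponent. We
then adjoin one generator. It is chosen so that the group becomes Zariski dense
and each use of the new generator multiplies the norm by a large constant.
Because the series for $H$ converges, the elements that use the new generator
are a small minority. Theorem \ref{thm:alln} follows the same plan.

To count in $\Lambda$ we use congruence transfer operators, as in \cite{MOW},
with an additional twist by homology. Let $G_q=\SL_2(\Z/q\Z)$, let $(\pi,V)$ be
an irreducible unitary representation of $G_q$, and let
$\theta\in(\R/2\pi\Z)^3$. For $s\in\C$ define, on the space $\Lip(K,V)$ of
Lipschitz functions,
\begin{equation}\label{eq:L}
\LL_{s,\theta,\pi}F(x)=\sum_{b}|bx|^{-s}e^{-i\theta\cdot\omega(b)}\pi(b)^{-1}F(bx).
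\end{equation}
Points of the projective line are represented by unit vectors, and $b$ runs over
the generators and inverse generators that are admissible for $x$, in the sense
of Section \ref{sec:schottky}. We omit $\pi$ from the notation when it is
trivial. The analytic input is the following.

\begin{thm}[Resolvents of the transfer operators]\label{thm:transfer}
There are $Q_0\in\N$ and $t_0,\theta_0>0$, depending only on $\Lambda$, with the
following properties.
\begin{enumerate}
\item\label{part:away} Let $(q,Q_0)=1$ and $|t|\le t_0$. Then
$1-\LL_{2\delta+it,\theta,\pi}$ is invertible, unless $t=0$, $\theta=0$ and
$\pi$ is trivial.
\item\label{part:near} For $|\theta|\le\theta_0$, $|s-2\delta|\le2t_0$ and
$s\ne s(\theta)$,
\[
(1-\LL_{s,\theta})^{-1}=\frac{\Pi_\theta}{s-s(\theta)}+E(s,\theta),
\]
where $s(\theta)$, $\Pi_\theta$ and $E(s,\theta)$ are analytic and the function
$\Pi_01$ is strictly positive. For a positive definite quadratic form
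$\mathcal Q$ we have $s(\theta)=2\delta-\mathcal Q(\theta)+O(|\theta|^4)$ and
$\Re s(\theta)\le2\delta-\mathcal Q(\theta)/2$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:transfer} and its use in counting follow the
established methods of Lalley \cite{Lalley} and of Pollicott and Sharp
\cite{PS}, who obtained the growth rate for abelian covers. We include the
details because we need constants independent of $q$ and of the homology class.

\section{Ping-pong and thermodynamics on the boundary}

\subsection{Schottky groups}\label{sec:schottky}
Let $b_1,\dots,b_r\in\SL_2(\Z)$ have positive trace, and call the $b_i^{\pm1}$
\emph{letters}. The $b_i$ are \emph{Schottky generators} if there are pairwise
disjoint closed arcs $I_b\subset\mathbf P^1(\R)$, one for each letter, such that
$b$ carries the complement of $I_{b^{-1}}$ onto the interior of $I_b$. Such
systems exist for every $r$. They generate free groups, and replacing each $b_i$
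by a positive power gives Schottky generators again.

Let $K$ be the limit set, which lies in the union of the arcs. A reduced word
$w$ is \emph{admissible} for $x\in K$ if it is empty, or if its last letter $b$
satisfies $x\notin I_{b^{-1}}$. Fix a basis $x_+,x_-$ of $\R^2$ whose two
directions lie outside all the arcs, and let $x_+^*,x_-^*$ be the dual basis.

\begin{lem}\label{lem:schottky}
The following hold for reduced words, with constants depending only on the data
above.
\begin{enumerate}
\item If $w\ne1$, all four entries of $w$ in the basis $x_+,x_-$ have absolute
value $\asymp\|w\|$.
\item If $w$ is admissible for $x\in K$, then $|wx|\asymp\|w\|$.
\item If the concatenation $ww'$ is reduced, then $\|ww'\|\asymp\|w\|\|w'\|$.
\item $\|w\|\gg e^{a|w|}$ for some $a>0$.
\end{enumerate}
\end{lem}

\begin{proof}
A vector whose direction lies in one of the arcs has coordinates of comparable
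size in the basis $x_+,x_-$. Applying this to $wx_+$, $wx_-$ and $w^{-1}x_+$
gives (1). If $w$ ends in $b$, the direction of $w^{-1}x_+$ lies in
$I_{b^{-1}}$, at distance $\gg1$ from any admissible $x$. Hence
$|wx|\gg|\det(wx,x_+)|=|\det(x,w^{-1}x_+)|\gg\|w\|$, which gives (2). Part (3)
follows by applying (2) to a point $x$ admissible for $w'$ and then to $w'x$.
Finally, $\|w\|\to\infty$ as $|w|\to\infty$, so (4) follows from (3) on cutting
$w$ into blocks of a large fixed length.
\end{proof}

\subsection{The group $H_0$}
We define matrices $h_1,\dots,h_r\in\SL_n(\Z)$ and a set $\Theta$ of indices in
two cases. In both, $b_1,\dots,b_r$ are fixed Schottky generators and $L$ is a
sufficiently large integer.

\medskip
\noindent{\bf I: Abelian quotient (Theorem \ref{thm:main}).}
Let $n=8$, $r=3$ and $\Theta=\{4\}$. Choose three multiplicatively independent
totally positive units in a totally real quartic field, and let
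$A_1,A_2,A_3\in\SL_4(\Z)$ be their actions on the ring of integers. Put
\[
h_i=b_i^L\otimes A_i .
\]

\noindent{\bf II: Free quotient (Theorem \ref{thm:alln}).}
Let $n\ge4$, $r=4$ and $\Theta=\{2,\dots,n-2\}$. Let $A_1=A_2$ be the
$2\times2$ identity matrix, and let $A_3=b_3$, $A_4=b_4$. Put
\[
h_i=(b_i^L\otimes A_i)\oplus\Sym^{n-5}(b_i),
\]
where the second summand is absent if $n=4$.

\medskip
In both cases the $h_i$ are diagonalizable with positive eigenvalues. They freely
generate a group $H_0$, because no nonempty reduced word in the $b_i^L$ is
scalar. Define homomorphisms $\rho$ and $A$ on $H_0$ by $\rho(h_i)=b_i^L$ and
$A(h_i)=A_i$. Then
\begin{equation}\label{eq:normH}
\|h\|\asymp\|\rho(h)\|\,\|A(h)\|\qquad(h\in H_0).
\end{equation}
In Case I this is an equality. In Case II the second summand of $h$ has norm
$\ll C^{|h|}$ with $C$ independent of $L$, while $\|\rho(h)\|\gg e^{aL|h|}$, so
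\eqref{eq:normH} holds for large $L$.

If a matrix has a gap between the moduli of its $k$-th and $(k+1)$-st
eigenvalues, it has an attracting $k$-plane and a repelling $(n-k)$-plane. Call
a finite set of matrices \emph{$k$-transverse} if its members and their inverses
all have such a gap and, for any two of these matrices $X,Y$ with $Y\ne X^{-1}$,
the attracting plane of $Y$ is complementary to the repelling plane of $X$.

\begin{lem}\label{lem:H0}
For $L$ large, $\{h_1,\dots,h_r\}$ is $k$-transverse for all $k\in\Theta$.
Moreover, there is a nonempty open set of bases $f_1,\dots,f_n$ of $\R^n$ for
which
\begin{equation}\label{eq:corner}
|f_i^*(hf_j)|\gg\|h\|\qquad\text{for all }i,j\in\{1,n\}\text{ and }h\in H_0\setminus\{1\}.
\end{equation}
\end{lem}

\begin{proof}
The eigenvalue gaps are clear for large $L$. Consider the element $h_i^{\pm1}$
corresponding to a letter $b$, and let $y_b$ be an attracting eigenvector of $b$.
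In Case I its attracting and repelling planes are $y_b\otimes\R^4$ and
$y_{b^{-1}}\otimes\R^4$. In Case II put $l=n-4$ and $j=k-2$. The attracting plane
is the sum of $y_b\otimes\R^2$ and the space of elements of $\Sym^{l-1}\R^2$
divisible by $y_b^{\,l-j}$. The repelling plane is the sum of
$y_{b^{-1}}\otimes\R^2$ and the space of elements divisible by
$y_{b^{-1}}^{\,j}$. The vectors $y_b$ have distinct directions, and a nonzero
form of degree $l-1$ has no divisor of degree $l$. This proves transversality.

Next, there are a vector $u$ and a linear form $\psi$ such that $\psi(u)=1$ and
$|\psi(A(h)u)|\gg\|A(h)\|$ for all $h\in H_0$. In Case I, work in a common
eigenbasis of the $A_i$, let $u$ be the sum of the basis vectors and let $\psi$
be the average of the coordinates. Then $\psi(A(h)u)$ is the average of the
eigenvalues of $A(h)$, which are positive. In Case II take $u=x_+$ and
$\psi=x_+^*$, and use Lemma \ref{lem:schottky}(1).

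Put $f_1=x_+\otimes u$ and $f_n=x_-\otimes u$. Let $f_2,\dots,f_{n-1}$ be a basis
of the common kernel of the forms $x_+^*\otimes\psi$ and $x_-^*\otimes\psi$,
extended by zero on the second summand in Case II. These two forms are then
$f_1^*$ and $f_n^*$, so \eqref{eq:corner} follows from Lemma
\ref{lem:schottky}(1) and \eqref{eq:normH}. A perturbation of the basis of size
$\eta$ changes the left side of \eqref{eq:corner} by $O(\eta\|h\|)$, so the
inequality persists for nearby bases.
\end{proof}

\subsection{Adding a generator}
We use the following form of the ping-pong estimates for proximal maps; compare
\cite{Tits,Benoist}. We write $e\otimes\varphi$ for the map
$x\mapsto\varphi(x)e$.

\begin{lem}\label{lem:rankone}
Let $0<c\le1$. Let $e_1,\dots,e_{m+1}$ be vectors and
$\varphi_0,\dots,\varphi_m$ linear forms on a Euclidean space, all of norm at
most $1$, with $|\varphi_j(e_{j+1})|\ge c$ for $0\le j\le m$. Suppose that
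$X_j=e_j\otimes\varphi_j+E_j$, where $E_j$ has operator norm at most $c^2/8$.
Then
\[
|\varphi_0(X_1\cdots X_me_{m+1})|\ge(c/2)^{m+1}.
\]
\end{lem}

\begin{proof}
If $|z|\le c/2$, then $t=\varphi_j(e_{j+1}+z)$ satisfies $|t|\ge c/2$, and
$|E_j(e_{j+1}+z)|\le c^2/4$. Hence $X_j(e_{j+1}+z)=t(e_j+z')$ with
$|z'|\le c/2$. Apply this for $j=m,\dots,1$, and then apply $\varphi_0$.
\end{proof}

\begin{prop}\label{prop:group}
There are $g\in\SL_n(\Z)$ and $N_0\in\N$ with the following properties. For
$N_1,\dots,N_r,M\ge N_0$, put
\[
H=\langle h_1^{N_1},\dots,h_r^{N_r}\rangle,\qquad\G=\langle H,g^M\rangle .
\]
\begin{enumerate}
\item $\G$ is free on these $r+1$ generators and is $P_k$-Anosov for all
$k\in\Theta$.
\item $\G$ is Zariski dense in $\SL_n$.
\item Let $d\in\N$ and let $M$ be sufficiently large in terms of $d$. Write
$\gamma\in\G$ in normal form
\begin{equation}\label{eq:normal}
\gamma=\gamma_0\,g^{Mn_1}\gamma_1\cdots g^{Mn_m}\gamma_m,
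\end{equation}
with $\gamma_i\in H$, $n_i\ne0$, and $\gamma_i\ne1$ for $0<i<m$. Then
\begin{equation}\label{eq:lower}
\|\gamma\|\ge e^{d(|n_1|+\dots+|n_m|)}\,\|\gamma_0\|\cdots\|\gamma_m\| .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Choice of $g$.} Take a totally real field of degree $n$ whose normal closure
has Galois group $S_n$, and a totally positive unit different from $1$, with
conjugates $u_1,\dots,u_n$. The vectors $a\in\Z^n$ with $\prod u_i^{a_i}=1$ span
a proper $S_n$-invariant subspace of $\Q^n$ containing $(1,\dots,1)$. They are
therefore the multiples of $(1,\dots,1)$. Let $g_0\in\SL_n(\Z)$ be the action of
the unit on the ring of integers. Its eigenvalues are distinct and positive, and
each nonzero power of $g_0$ generates a Zariski dense subgroup of a maximal
torus of $\SL_n$.

For $P\in\GL_n(\Q)$, some positive power $g$ of $Pg_0P^{-1}$ is integral. Its
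eigenbasis $f_1,\dots,f_n$, ordered by decreasing eigenvalue, is the image under
$P$ of that of $g_0$. These bases are dense among all bases of $\R^n$. We may thus
choose $P$ so that
\begin{itemize}
\item the estimate \eqref{eq:corner} holds;
\item $\{h_1,\dots,h_r,g\}$ is $k$-transverse for all $k\in\Theta$;
\item all entries of $h_1$ and $h_1^{-1}$ in the basis $f_1,\dots,f_n$ are
nonzero.
\end{itemize}
Indeed, by Lemma \ref{lem:H0} the first condition holds on a nonempty open set of
bases. The other two amount to finitely many nonempty Zariski open conditions,
since $h_1$ is invertible and not scalar.

{\bf Proof of (1).} Fix $k\in\Theta$. For $X\in\{h_i^{\pm1},g^{\pm1}\}$ we have
\[
\wedge^kX^N=\lambda_{X,N}\big(e_X\otimes\varphi_X+O(\kappa^N)\big),
\]
where $\kappa<1$, $\lambda_{X,N}>0$, and $e_X,\varphi_X$ have norm one.
Transversality says that $|\varphi_X(e_Y)|\ge c>0$ whenever $Y\ne X^{-1}$. Let
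$\gamma$ be a reduced word of length $m\ge1$ in the generators of $\G$, and let
$\lambda$ be the product of the corresponding scalars $\lambda_{X,N}$. For $N_0$
large, Lemma \ref{lem:rankone} gives
$\sigma_1(\wedge^k\gamma)\ge(c/2)^{m+1}\lambda$. The product $\sigma_1\sigma_2$
is submultiplicative, so
$\sigma_1\sigma_2(\wedge^k\gamma)\le(C\kappa^{N_0})^m\lambda^2$. After increasing
$N_0$ we obtain
\[
\frac{\sigma_k(\gamma)}{\sigma_{k+1}(\gamma)}
=\frac{\sigma_1(\wedge^k\gamma)}{\sigma_2(\wedge^k\gamma)}\ge2^m .
\]
This proves both freeness and the Anosov property.

{\bf Proof of (2).} The Zariski closure of $\G$ contains the maximal torus that is
diagonal in the basis $f_1,\dots,f_n$. It also contains $h_1$: since $h_1$ is
diagonalizable with positive eigenvalues, $\langle h_1^{N_1}\rangle$ and
$\langle h_1\rangle$ have the same closure. Its Lie algebra is therefore a sum of
the diagonal subalgebra and some root spaces, and it contains
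$h_1(f_1\otimes f_1^*-\frac1n)h_1^{-1}$. The $(i,j)$ entry of this matrix is
$(h_1)_{i1}(h_1^{-1})_{1j}\ne0$ for $i\ne j$, so every root space occurs.

{\bf Proof of (3).} We may assume $m\ge1$. Let $e_+,e_-,\varphi_+,\varphi_-$ be
$f_1,f_n,f_1^*,f_n^*$ scaled to norm one. There are $\lambda_\pm>1$ and
$c_\pm>0$ such that
\[
g^{\pm N}=c_\pm\lambda_\pm^N\big(e_\pm\otimes\varphi_\pm+O(\kappa^N)\big).
\]
Let $\varepsilon_j$ be the sign of $n_j$. Apply Lemma \ref{lem:rankone} with
\[
X_j=\frac{\gamma_{j-1}g^{Mn_j}}
{c_{\varepsilon_j}\lambda_{\varepsilon_j}^{M|n_j|}\|\gamma_{j-1}\|},\qquad
e_j=\frac{\gamma_{j-1}e_{\varepsilon_j}}{\|\gamma_{j-1}\|},\qquad
\varphi_j=\varphi_{\varepsilon_j}\qquad(1\le j\le m),
\]
and with $\varphi_0=\varphi_{\varepsilon_1}$ and
$e_{m+1}=\gamma_me_{\varepsilon_m}/\|\gamma_m\|$. The lower bounds on
$|\varphi_j(e_{j+1})|$ come from \eqref{eq:corner}, or from
$\varphi_\pm(e_\pm)\ne0$ when $\gamma_0$ or $\gamma_m$ is the identity. The
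errors are $O(\kappa^M)$. With $\lambda=\min(\lambda_+,\lambda_-)$ we get
\[
\|\gamma\|\ge c_1^{m+1}\lambda^{M(|n_1|+\dots+|n_m|)}\|\gamma_0\|\cdots\|\gamma_m\|
\]
for large $M$, where $0<c_1\le1$ does not depend on $M$. It suffices to take $M$
with $c_1^2\lambda^M\ge e^d$.
\end{proof}

\noindent{\bf Set-up:} From now on $H$ and $\G$ are as in Proposition
\ref{prop:group}, $\HH$ is the Zariski closure of $H$, and $\Lambda=\rho(H)$.
Thus $\Lambda$ is a Schottky group isomorphic to $H$. Letters, admissibility and
the limit set $K$ will now refer to $\Lambda$. In Case I we take $N_i=N_0$, and in
Case II the $N_i$ are chosen in Lemma \ref{lem:convergent}. The integers $d$ and
$M$ are always chosen last, so constants attached to $H$ do not depend on them.

In Case I, $\HH$ is the image of the product of $\SL_2$ and a three-dimensional
torus. In Case II it lies in an image of $\SL_2\times\SL_2\times\SL_2$.

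\subsection{Thermodynamics}
Here we are in Case I. For real $s$ and $y\in\R^3$ define the pressure
\begin{equation}\label{eq:pressure}
P(s,y)=\lim_{N\to\infty}\frac1N\log\sum_{w\in\Lambda,\ |w|=N}\|w\|^{-s}e^{y\cdot\omega(w)}.
\end{equation}
Formula \eqref{eq:L} also makes sense for complex $\theta$, and
$\LL_{s,iy}$ is a positive operator. We need the following standard facts; see
\cite{PP,Naud}.

\begin{thm}[Ruelle--Perron--Frobenius]\label{thm:RPF}
The number $e^{P(s,y)}$ is a simple eigenvalue of $\LL_{s,iy}$ on $\Lip(K)$. It
has a strictly positive eigenfunction and a positive eigenmeasure, and the rest
of the spectrum lies in a disc of smaller radius. The function $P$ is analytic
and convex, and $P(2\delta,0)=0$. The second derivative of $P$ in a direction
$(0,y)$ vanishes only if the function equal to $y\cdot\omega(b)$ on $K\cap I_b$
is cohomologous to a constant.
\end{thm}

Iterating \eqref{eq:L} gives
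\begin{equation}\label{eq:iterate}
\LL_{s,\theta,\pi}^NF(x)=\sum_{|w|=N}^{*}|wx|^{-s}e^{-i\theta\cdot\omega(w)}\pi(w)^{-1}F(wx),
\end{equation}
where the star restricts the sum to words admissible for $x$. Let $x,x'\in K$ lie
in the same arc and let $w$ be admissible for them. By Lemma
\ref{lem:schottky}(2), we have $\dist(wx,wx')\ll\|w\|^{-2}\dist(x,x')$ and
$\big|\log|wx|-\log|wx'|\big|\ll\dist(x,x')$. Therefore, for real $\theta$,
bounded $s$ and some $\kappa<1$,
\begin{equation}\label{eq:LY}
\|\LL_{s,\theta,\pi}^NF\|_{\Lip}\ll e^{NP(\Re s,0)}\big(\|F\|_\infty+\kappa^N\|F\|_{\Lip}\big).
\end{equation}
Lemma \ref{lem:schottky}(4) gives $\partial_sP<0$. Hence the series
$\sum_N\LL_{s,\theta,\pi}^N$ converges for $\Re s>2\delta$.

\section{Counting}

\subsection{From $\G$ to $H$}\label{sec:reduction}
Let $s_H$ be the abscissa of convergence of $\sum_{h\in H}\|h\|^{-s}$. It is
positive and finite. For integers $j\ge0$ put
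\[
\alpha_j=e^{-s_Hj}\,\#(H\cap B_{e^{j+1}}),\qquad
\beta_j=e^{-s_Hj}\,\#((\G\setminus H)\cap B_{e^{j+1}}).
\]
Let $\zeta_j=2e^{-s_Hj}$ if $j$ is a positive multiple of $d$, and $\zeta_j=0$
otherwise. We write $*$ for convolution of sequences.

\begin{lem}[Renewal inequality]\label{lem:renewal}
Termwise, we have
\[
\beta\le\sum_{m\ge1}\alpha*(\zeta*\alpha)^{*m}.
\]
\end{lem}

\begin{proof}
Let $\gamma\in\G\cap B_{e^{j+1}}$ have normal form \eqref{eq:normal}. Put
$j_i=\lfloor\log\|\gamma_i\|\rfloor$ for $1\le i\le m$, and define $j_0$ by
\begin{equation}\label{eq:type}
j_0+j_1+\dots+j_m+d(|n_1|+\dots+|n_m|)=j .
\end{equation}
By \eqref{eq:lower} we have $\|\gamma_0\|<e^{j_0+1}$, and in particular
$j_0\ge0$. Call $(j_0,\dots,j_m;n_1,\dots,n_m)$ the \emph{type} of $\gamma$.
Since $\gamma_i\in H\cap B_{e^{j_i+1}}$ for every $i$, there are at most
\begin{equation}\label{eq:typecount}
\prod_{i=0}^me^{s_Hj_i}\alpha_{j_i}
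\end{equation}
elements of a given type. Sum over the types with $m\ge1$ satisfying
\eqref{eq:type}, and multiply by $e^{-s_Hj}$.
\end{proof}

\subsection{Homology and congruence classes in $\Lambda$}
In this subsection and the next we are in Case I. We assume Theorem
\ref{thm:transfer}, which is proved in Sections \ref{sec:away} and
\ref{sec:near}. For $m\in\Z^3$ and $\xi\in G_q$ put
\[
N_q(R;m,\xi)=\#\{w\in\Lambda\cap B_R:\ \omega(w)=m,\ w\equiv\xi\bmod q\},
\]
and let $\Phi(R)=R^{2\delta}(\log(2+R))^{-3/2}$.

\begin{prop}\label{prop:count}
There are $c,C>0$, depending only on $\Lambda$, such that the following hold.
\begin{enumerate}
\item $N_1(R;m,1)\le C\Phi(R)$ for all $R>0$ and $m\in\Z^3$.
\item If $(q,Q_0)=1$, $m\in\Z^3$ and $\xi\in G_q$, then for all $R$ sufficiently
large in terms of $q$ and $m$,
\[
cq^{-3}\Phi(R)\le N_q(R;m,\xi)\le Cq^{-3}\Phi(R).
\]
\end{enumerate}
\end{prop}

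\begin{proof}
Fix $x\in K$. Let $\sum'$ denote summation over the words $w$ admissible for $x$
with $\omega(w)=m$ and $w\equiv\xi$. By \eqref{eq:iterate} and orthogonality of
characters, for $\Re s>2\delta$ we have
\begin{equation}\label{eq:Z}
Z(s):=\sum{}'\,|wx|^{-s}
=\sum_\pi\frac{\dim\pi}{\#G_q}\int e^{i\theta\cdot m}\,
\tr\Big(\pi(\xi)\big[(1-\LL_{s,\theta,\pi})^{-1}\mathrm{Id}\big](x)\Big)\frac{d\theta}{(2\pi)^3}.
\end{equation}
Here the resolvent is applied to each column of the constant function
$\mathrm{Id}$.

Let $\phi$ be a function whose Fourier transform
$\hat\phi(t)=\int\phi(u)e^{itu}\,du$ is smooth and compactly supported in
$(-t_0,t_0)$. For $T\ge1$ consider
\[
S_\phi(T)=\sum{}'\,|wx|^{-2\delta}\phi(\log|wx|-T).
\]
By \eqref{eq:LY} we have $Z(2\delta+1/u)\ll u$ for $u\ge1$, so the words with
$\log|wx|\le u$ have total weight $O(u)$. The sum therefore converges absolutely,
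and Fourier inversion gives
\[
S_\phi(T)=\lim_{\eta\downarrow0}\frac1{2\pi}\int\hat\phi(t)e^{itT}Z(2\delta+\eta+it)\,dt .
\]
Insert \eqref{eq:Z}. By Theorem \ref{thm:transfer} and compactness, the terms
with $\pi$ nontrivial, the region $|\theta|\ge\theta_0$, and the term
$E(s,\theta)$ are all smooth in $t$, uniformly in $\theta$ and in small
$\eta\ge0$. Two integrations by parts show that they contribute $O_q(T^{-2})$,
uniformly in $m$. For the polar term we use
\[
\frac1{2\pi}\int\frac{\hat\phi(t)e^{itT}}{z+it}\,dt=\int_0^\infty e^{-zv}\phi(v-T)\,dv
\qquad(\Re z>0)
\]
with $z=2\delta+\eta-s(\theta)$. The result is
\[
S_\phi(T)=\frac1{\#G_q}\int_0^\infty\phi(v-T)k_m(v)\,dv+O_q(T^{-2}),
\]
where
\[
k_m(v)=\int_{|\theta|\le\theta_0}e^{i\theta\cdot m}\,[\Pi_\theta1](x)\,
e^{(s(\theta)-2\delta)v}\frac{d\theta}{(2\pi)^3}.
\]
The bound on $\Re s(\theta)$ gives $|k_m(v)|\ll(1+v)^{-3/2}$, uniformly in $m$.
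Rescaling $\theta$ by $\sqrt v$ shows that, for fixed $m$,
\[
\lim_{v\to\infty}v^{3/2}k_m(v)=c(x):=[\Pi_01](x)\int_{\R^3}e^{-\mathcal Q(\theta)}\frac{d\theta}{(2\pi)^3}>0 .
\]
Since $\phi$ decays rapidly and $1+T\le(1+v)(1+|v-T|)$, we conclude that
\begin{equation}\label{eq:Slimit}
\lim_{T\to\infty}T^{3/2}S_\phi(T)=\frac{c(x)}{\#G_q}\int\phi,
\end{equation}
and that $S_\phi(T)\ll T^{-3/2}$ uniformly in $m$ when $q=1$.

We now remove the smoothing. With $f(u)=e^{2\delta u}\mathbf 1\{u<0\}$, the
number of our words with $|wx|<e^T$ is $e^{2\delta T}S_f(T)$. Choose a test
function $\phi_0\ge0$ of the above kind with $\phi_0\ge1$ on $[0,1]$, and put
\[
\phi_+(u)=\sum_{j\ge0}e^{-2\delta j}\phi_0(u+j+1),\qquad
\phi_-(u)=c'\big(U^2-(u+U)^2\big)\phi_0(u+U).
\]
These are test functions of the same kind. Take $U$ so large that
$\int\phi_->0$, and then $c'>0$ so small that $\phi_-\le f$. We also have
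$f\le\phi_+$. Neither function depends on $q$ or $m$, and $\#G_q\asymp q^3$. Thus
\eqref{eq:Slimit} and the uniform bound after it prove both assertions for
admissible words, with $|wx|$ in place of $\|w\|$.

Finally, $|wx|\asymp\|w\|$ for admissible words, and if we fix two points of $K$
in different arcs, then every word is admissible for at least one of them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $h\in H$, the matrix $A(h)$ depends only on $m=\omega(\rho(h))$; denote it by
$A^m$. The logarithmic embeddings of three independent units span a lattice in
the trace zero hyperplane of $\R^4$, so $\|A^m\|\gg e^{a|m|}$ for some $a>0$.
Since $\|h\|=\|\rho(h)\|\|A^m\|$, we have
\[
\#(H\cap B_R)=\sum_{m\in\Z^3}N_1(R/\|A^m\|;m,1).
\]
For $y\ge1$ we have $\Phi(R/y)\ll y^{-2\delta}(\log(2+y))^{3/2}\Phi(R)$, and
these factors are summable over $y=\|A^m\|$. Proposition \ref{prop:count}(1)
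therefore gives an upper bound, and the term $m=0$ gives a matching lower bound:
\begin{equation}\label{eq:countH}
\#(H\cap B_R)\asymp\Phi(R)\qquad(R\ge3).
\end{equation}
In particular $s_H=2\delta$. Put $\nu_j=(1+j)^{-3/2}$. Then $\alpha_j\ll\nu_j$ for
all $j\ge0$, and $\alpha_j\asymp\nu_j$ for $j\ge1$.

\medskip
{\bf Parts (1) and (2).} Since $\nu$ is summable and $\nu_i\ll\nu_j$ for
$i\ge j/2$, we have $\nu*\nu\ll\nu$. Also $\zeta\le\tau_d\,\nu$, where
$\tau_d\to0$ as $d\to\infty$. Hence, for a constant $C_1$ depending only on $H$,
\begin{equation}\label{eq:geometric}
\alpha*(\zeta*\alpha)^{*m}\le C_1(C_1\tau_d)^m\,\nu\qquad(m\ge0).
\end{equation}
For large $d$, Lemma \ref{lem:renewal} now gives $\beta\le2C_1^2\tau_d\,\nu$.
Together with \eqref{eq:countH}, this shows that
\[
\#((\G\setminus H)\cap B_R)\ll\tau_d\,\#(H\cap B_R)\qquad(R\ge3),
\]
with a constant depending only on $H$. For $R<3$ the left side vanishes by
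\eqref{eq:lower}. Fix $d$ so large that the ratio is at most $\e$, that
$C_1\tau_d\le1/2$, and that $\sum_j(\zeta*\alpha)_j<1$. This proves (1), and it
proves (2) with $H$ in place of $\G\cap\HH$.

\medskip
{\bf Part (3).} Enlarge $Q_0$ so that $\G$ maps onto $\SL_8(\Z/q\Z)$ whenever
$(q,Q_0)=1$, and fix such a $q$. If $w\in\Lambda$ has $\omega(w)=0$ and
$w\equiv1\bmod q$, then $w\otimes1$ lies in $\G(q)$ and has norm $2\|w\|$. The
lower bound thus follows from Proposition \ref{prop:count}(2) and part (1).

For the upper bound, note that $m$ and the class of $h\in H$ modulo $q$ together
determine $\rho(h)$ modulo $q$. Sum over $m$ as before, using Proposition
\ref{prop:count}(2) for finitely many $m$ and Proposition \ref{prop:count}(1) for
the tail. We obtain $C_2$, independent of $q$, and $J=J(q)$ such that
\begin{equation}\label{eq:classH}
\#\{h\in H\cap B_{e^{j+1}}:h\equiv\xi\bmod q\}\le C_2q^{-3}e^{2\delta j}\alpha_j
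\end{equation}
for all $j\ge J$ and all $\xi\in\SL_8(\Z/q\Z)$.

Now sort the elements of $\G(q)\cap B_{e^{j+1}}$ by type, as in the proof of Lemma
\ref{lem:renewal}, including the elements of $H$. Suppose that a type has
$j_i\ge J$ for some $i$. Once the other factors in \eqref{eq:normal} are chosen,
the condition $\gamma\equiv1$ determines $\gamma_i$ modulo $q$. By
\eqref{eq:classH}, the bound \eqref{eq:typecount} may then be multiplied by
$C_2q^{-3}$. By \eqref{eq:geometric}, all such types together contribute at most
$2C_1C_2q^{-3}e^{2\delta j}\nu_j$.

Let $\alpha'$ be the restriction of $\alpha$ to indices less than $J$. The
remaining types contribute at most $e^{2\delta j}$ times the $j$-th term of
$\sum_{m\ge0}\alpha'*(\zeta*\alpha')^{*m}$. Since $\alpha'$ has finite support and
$\zeta$ decays exponentially, there is $\eta>0$ with
$\sum_je^{\eta j}(\zeta*\alpha')_j<1$. This $j$-th term is therefore
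$O_q(e^{-\eta j})$, which is $o(\nu_j)$. The upper bound follows. \qed

\begin{proof}[Proof of Corollary \ref{cor:sieve}]
We have just shown that $H$ contains at least $(1-\e)\#(\G\cap B_R)$ elements of
$B_R$. The group $H$ lies in the rational subspace
$M_2(\Q)\otimes\Q[A_1,A_2,A_3]$ of $M_8(\Q)$, of dimension $16$, so a nonzero
integral linear form vanishes on it. The eigenvalues of an element of $H$ lie in
the compositum of a quadratic field and the normal closure of the quartic field.
This compositum has degree at most $48$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alln}}
We are now in Case II. In place of an asymptotic formula for $H$, we use two known
results. Let $\Lambda'$ be a nontrivial normal subgroup of a Schottky group
$\Lambda$. If the Poincar\'e series of $\Lambda'$ diverges at its critical
exponent, then $\Lambda'$ and $\Lambda$ have the same critical exponent
(Matsuzaki and Yabuki \cite{MY}). If they have the same critical exponent, then
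$\Lambda/\Lambda'$ is amenable (Stadlbauer \cite{Stad}, extending a theorem of
Brooks). Since $\|w\|^2=2\cosh d(i,wi)$ for the hyperbolic metric, these results
imply the following: \emph{if $\Lambda/\Lambda'$ is not amenable, then
$\sum_{w\in\Lambda'}\|w\|^{-s}$ converges at its abscissa of convergence.}

\begin{lem}\label{lem:convergent}
If $N_1=N_2=N_0$ and $N_3=N_4$ is sufficiently large, then
$\sum_{h\in H}\|h\|^{-s_H}<\infty$.
\end{lem}

\begin{proof}
Regard $A$ as a homomorphism on $\Lambda$. Its image
$\Delta=\langle b_3^{N_3},b_4^{N_3}\rangle$ is free of rank two. Let $\Lambda'$
be its kernel, and let $s_0$ be the abscissa of convergence of
$\sum_{w\in\Lambda'}\|w\|^{-s}$. The group $\Lambda'$ contains the first two
generators of $\Lambda$, so $s_0$ has a positive lower bound independent of
$N_3$. By Lemma \ref{lem:schottky}(4), we can therefore choose $N_3$ so large that
$\sum_{z\in\Delta}\|z\|^{-s_0}<\infty$.

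For $z\in\Delta$ put $G(z)=\sum_{A(w)=z}\|w\|^{-s_0}$. We know that
$G(1)<\infty$, and we claim that $G$ is bounded. Let $z\ne1$. Let $\mathcal F_z$
be the set of reduced words with image $z$ that have no proper prefix with image
$z$, and put $F(z)=\sum_{w\in\mathcal F_z}\|w\|^{-s_0}$. Every word with image
$z$ is a reduced concatenation of a word in $\mathcal F_z$ and a word in
$\Lambda'$. Hence $G(z)\ll F(z)G(1)$ by Lemma \ref{lem:schottky}(3).

Let $b$ be the first generator of $\Lambda$, so that $A(b)=1$. No word in
$\mathcal F_z$ ends in $b^{\pm1}$. For $w,w'\in\mathcal F_z$, the word
$wb(w')^{-1}$ is therefore reduced, and it lies in $\Lambda'$. It determines $w$,
as its shortest prefix with image $z$, and hence also $w'$. Its norm is
$\ll\|w\|\|w'\|$. Thus $F(z)^2\ll G(1)$, which proves the claim.

By \eqref{eq:normH} we now have
\[
\sum_{h\in H}\|h\|^{-s_0}\ll\sum_{z\in\Delta}G(z)\|z\|^{-s_0}<\infty .
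\]
For $s<s_0$, the terms with $A(h)=1$ already give a divergent series. So
$s_H=s_0$.
\end{proof}

Fix $H$ as in Lemma \ref{lem:convergent}. Then $a=\sum_j\alpha_j$ is finite,
while $\sum_j\alpha_je^{\eta j}=\infty$ for every $\eta>0$. We finish with a
weighting argument of the kind used in the study of convolution tails; compare
Rudin \cite{Rudin}. Put $\tau=\sum_j\zeta_je^{s_Hj/2}$, and choose $d$ so large
that $16a\tau<\e$. We claim that
\begin{equation}\label{eq:io}
\beta_j<\e\,\alpha_j\qquad\text{for infinitely many }j.
\end{equation}
Suppose instead that $\beta_j\ge\e\alpha_j$ for all $j\ge J$. Choose
$0<\eta\le s_H/2$ with $e^{\eta J}\le3/2$. For real $y\ge0$ let
$W_j=e^{\eta\min(j,y)}$, so that $W_{i+j}\le W_iW_j$. The sum
$\sum_j\alpha_jW_j$ increases continuously from $a$ to infinity with $y$, so we
can choose $y$ to make it equal to $2a$. Lemma \ref{lem:renewal} gives
\[
\sum_j\beta_jW_j\le2a\sum_{m\ge1}(2a\tau)^m\le8a^2\tau<\frac{\e a}2 .
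\]
On the other hand,
\[
\sum_j\beta_jW_j\ge\e\sum_{j\ge J}\alpha_jW_j\ge\e\big(2a-e^{\eta J}a\big)\ge\frac{\e a}2 .
\]
This contradiction proves \eqref{eq:io}. Hence $H$ makes up at least a proportion
$1-\e$ of $\G\cap B_R$ for an unbounded sequence of radii.

The image of $H$ modulo a prime $p$ has at most $(\#G_p)^3\le p^9$ elements. For
large $p$, the image of $\G$ is $\SL_n(\Z/p\Z)$, which has $\gg p^{15}$ elements.
So \eqref{eq:equi} fails for every sufficiently large prime. The remaining
assertions are contained in Proposition \ref{prop:group}. \qed

\section{Resolvents of transfer operators: away from the pole}\label{sec:away}

We prove Part \ref{part:away} of Theorem \ref{thm:transfer}. Choose $Q_0$
divisible by $6$ such that $\Lambda$ maps onto $G_q$ whenever $(q,Q_0)=1$. For
such $q$ the group $G_q$ is perfect. Let $b$ be a fixed letter, let $e^{\ell}>1$
be its larger eigenvalue, and require that $t_0\ell<\pi$.

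Write $\LL=\LL_{2\delta+it,\theta,\pi}$ and
$\chi(w)=e^{i\theta\cdot\omega(w)}\pi(w)$. Then $\chi$ is an irreducible unitary
representation of $\Lambda$. By \eqref{eq:LY} and Hennion's theorem
\cite{Hennion}, the essential spectral radius of $\LL$ is at most $\kappa<1$. So
if $1-\LL$ is not invertible, there is a nonzero $F\in\Lip(K,V)$ with $\LL F=F$.

Let $F_0>0$ be the eigenfunction of $\LL_{2\delta,0}$ from Theorem
\ref{thm:RPF}, and put $u=F/F_0$. By \eqref{eq:iterate}, for each $N$ the vector
$u(x)$ is a convex combination, with strictly positive coefficients, of the
vectors
\[
|wx|^{-it}\chi(w)^{-1}u(wx),\qquad|w|=N,\quad w\text{ admissible for }x .
\]
If $|u|$ attains its maximum at $x$, it therefore attains it at all the points
$wx$. These points are dense in $K$, so we may normalize $|u|\equiv1$. Strict
convexity of the unit ball of $V$ then gives
\begin{equation}\label{eq:cocycle}
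u(wx)=|wx|^{it}\chi(w)u(x)\qquad\text{whenever $w$ is admissible for $x$.}
\end{equation}

Given $x,x'\in K$, choose a letter $b'$ admissible for both. The points $(b')^Nx$
and $(b')^Nx'$ have the same limit as $N\to\infty$, so \eqref{eq:cocycle} yields
\[
|\langle u(x),u(x')\rangle|=|\langle u((b')^Nx),u((b')^Nx')\rangle|\longrightarrow1 .
\]
Thus the line spanned by $u(x)$ does not depend on $x$. By \eqref{eq:cocycle} this
line is invariant under $\chi$, so $\dim V=1$. Since $G_q$ is perfect, the
representation $\pi$ is trivial.

Now apply \eqref{eq:cocycle} to $b$ and to $b^{-1}$, each at its attracting fixed
point. We get $\chi(b)=e^{-it\ell}=\chi(b^{-1})$. Hence $e^{2it\ell}=1$, and the
choice of $t_0$ forces $t=0$. The same relation for the other letters then shows
that $\chi$ is trivial, that is, $\theta=0$. \qed

\section{Resolvents of transfer operators: near the pole}\label{sec:near}

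We prove Part \ref{part:near} of Theorem \ref{thm:transfer}. The operator
$\LL_{s,\theta}$ depends holomorphically on $(s,\theta)\in\C\times\C^3$. By
Theorem \ref{thm:RPF} and analytic perturbation theory, near $(2\delta,0)$ it has
a simple isolated eigenvalue $\lambda(s,\theta)$, with spectral projection
$\Pi(s,\theta)$. Both are holomorphic, and
\[
(1-\LL_{s,\theta})^{-1}-\frac{\Pi(s,\theta)}{1-\lambda(s,\theta)}
\]
extends holomorphically to a neighborhood of $(2\delta,0)$. For real $s$ and $y$
we have $\lambda(s,iy)=e^{P(s,y)}$.

Since $\partial_sP(2\delta,0)<0$, the implicit function theorem gives
\[
1-\lambda(s,\theta)=(s-s(\theta))\,v(s,\theta),
\]
where $s(\theta)$ and $v$ are holomorphic, $s(0)=2\delta$ and $v(2\delta,0)>0$.
The required decomposition holds with
$\Pi_\theta=\Pi(s(\theta),\theta)/v(s(\theta),\theta)$. The function $\Pi_01$ is
a positive multiple of $F_0$.

It remains to expand $s(\theta)$. Inversion preserves word length and the norm on
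$\SL_2(\R)$, and it reverses the sign of $\omega$. By \eqref{eq:pressure},
$P(s,y)$ is therefore even in $y$, and so $s(\theta)$ is even. Let $\mathcal B$ be
the Hessian of $P(2\delta,\cdot)$ at $0$, which is positive semidefinite. Solving
$\lambda(s,\theta)=1$ to second order gives
\[
s(\theta)=2\delta-\mathcal Q(\theta)+O(|\theta|^4),\qquad
\mathcal Q(\theta)=\frac{\mathcal B(\theta,\theta)}{2\,|\partial_sP(2\delta,0)|}.
\]
Suppose that $\mathcal B(y,y)=0$. By Theorem \ref{thm:RPF}, the function equal to
$y\cdot\omega(b)$ on $K\cap I_b$ is then cohomologous to a constant. It takes the
same value at the attracting fixed points of $b$ and $b^{-1}$, so
$y\cdot\omega(b)=0$ for every letter $b$. Hence $y=0$, and $\mathcal Q$ is
positive definite. Decreasing $t_0$ and $\theta_0$ if necessary completes the
proof. \qed

\end{document}
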